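# A strongly aperiodic monotile that forces the Penrose tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hat, the Spectre and Chair44 force non-periodic order, but its rotational symmetry is that of a crystal. We construct a connected polyhedron $Q\subset\mathbb R^4$ that forces five-fold order by shape alone. Every tiling by congruent copies of $Q$, reflections allowed, splits uniquely into parallel columns whose cross-sections form a Penrose rhombus tiling. Every Penrose tiling occurs, and every tiling by $Q$ has a symmetry group of order at most $10$. More generally, any $m$ edge-marked triangles and parallelograms can be replaced by one connected polyhedron in $\mathbb R^{2m}$, whatever rotations their tilings use. This and a spatial analogue give monotiles that force the pinwheel tiling and the icosahedral tiling by rhombohedra. We also prove an obstruction that assumes no finite local complexity: under an arithmetic condition on its face directions, a single polyhedron in finitely many orientations cannot form an icosahedral quasicrystal in $\mathbb R^3$ itself. No proof uses a computer.

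## 1. Introduction

### 1.1. The einstein problem beyond the lattice

Penrose's two rhombi force more than non-periodicity. They force a five-fold order that no planar lattice has [Pen78, dB81]. Katz found matching rules for the icosahedral analogue in space [Kat88], and Radin found a finite set of tiles that must appear in infinitely many orientations [Rad94]. The einstein problem asks for a single shape that forces non-periodicity. We ask whether a single shape can force these structures too.

The known monotiles do not. The Socolar–Taylor tile, the hat and the Spectre have hexagonal order [ST11, SMKGS24a, SMKGS24b]. Tsiokos's Chair44, the first strongly aperiodic monotile in $\mathbb R^3$, places every tile on one cubic lattice [Tsi26, GS26a, Fli26], as do its generalizations to higher dimensions [GS26b]. The translational tiles of Greenfeld and Tao and of OpenAI, and the undecidability construction of Demaine and Langerman, are also built on lattices [GT24, OAI26, DL26]. The Schmitt–Conway–Danzer biprism does use non-crystallographic rotations, but its tilings are stacks of periodic layers [Dan95]. To our knowledge, no single tile in any dimension was known to force the Penrose tiling.

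### 1.2. Main result

**Theorem 1.1.** *There is a connected polyhedron $Q\subset\mathbb R^4$ with the following properties.*

1. *Every tiling of $\mathbb R^4$ by isometric copies of $Q$ splits uniquely into parallel columns. Their cross-sections are Penrose rhombi with small teeth, and they form a Penrose tiling.*
2. *Every Penrose tiling arises in this way.*
3. *Every tiling by $Q$ has a symmetry group of order at most $10$. In particular, $Q$ is strongly aperiodic.*

No matching rule is imposed, and no face-to-face or orientation hypothesis is made. A column is a polygon times a plane, filled periodically by copies of $Q$; the exact definition is in Section 2.4. The two extra dimensions have nothing to do with the internal space of the cut-and-project method.

The construction is general. We allow two kinds of input.

- A *planar system* is a list of $m\ge2$ triangles and parallelograms. Each side has a colour and an arrow, and sides of the same colour have the same length. A *legal tiling* is an edge-to-edge tiling by rotated and translated copies in which colours and arrows agree on shared sides.
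- A *spatial system* is a list of $m\ge2$ parallelepipeds with coloured faces. Faces of the same colour are translates of each other. A *legal tiling* is a face-to-face tiling by translates in which colours agree on shared faces.

**Theorem 1.2.** *Consider a planar system ($d=2$) or a spatial system ($d=3$) with $m$ prototiles. There is a connected polyhedron $Q\subset\mathbb R^{dm}$ such that every tiling by isometric copies of $Q$ splits uniquely into parallel columns. The cross-sections of the columns, with their teeth flattened, form an isometric image of a legal tiling. Every legal tiling occurs.*

Section 6 applies this to the systems of Radin and Katz. The next theorem explains why extra dimensions enter.

**Theorem 1.3.** *Let $K\subset\mathbb R$ be a field and $\sigma\colon K\to\mathbb R$ a field embedding. Let $P\subset\mathbb R^d$ be a polyhedron whose facets have normal vectors in $K^d$. Consider any tiling by copies $gP+x$, where $g$ ranges over a finite set of orthogonal matrices with entries in $K$. Then for all $x_0\in\mathbb R^d$ and $c,r>0$, the tiles that have a vertex in*
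$$M=\{x_0+cv:\ v\in K^d,\ |\sigma v|\le r\}$$
*have density zero.*

In suitable coordinates, the vertices of the icosahedral rhombohedral tiling lie in such a set $M$, with $\sigma(\sqrt5)=-\sqrt5$ [BG13]. So in $\mathbb R^3$ not even a positive fraction of the tiles can sit on that quasicrystal, if the directions and rotations are defined over a totally real number field.

We fall short of the best possible statement in two ways. Theorem 1.1 is in dimension four, and we do not know whether shape alone can force a Penrose cross-section in dimension three. Also, $Q$ has connected interior, but we do not claim that it is a topological ball.

### 1.3. How one solid can be two tiles

Let $D_1$ and $D_2$ be the thick and thin rhombi, with their arrows cut into their sides as teeth. We look for a solid $Q\subset D_1\times D_2$ with two ways of stacking. Its translates by a lattice in the second plane should fill $D_1\times\mathbb R^2$. Its translates by a lattice in the first plane should fill $\mathbb R^2\times D_2$. Once one column is rotated to be parallel to the other, the two fit together as Penrose's rhombi do.

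The product $D_1\times D_2$ itself would work only if each rhombus tiled by a lattice, which the teeth must prevent. But the teeth can be designed so that each rhombus covers the plane exactly $N$ times under a lattice, and that is enough. Over each point of the quotient torus, the product has an $N\times N$ array of points. We keep one point from every row and every column.

The choice can vary from point to point of the torus. We use this freedom to make $Q$ connected and to give it spikes and pits. The pits impose a linear equation on the set of tiles present, and the $0$–$1$ solutions of that equation are unions of columns.

Several ingredients have precedents.

- Sets that tile with several lattices at once are studied in [HW01, Kol22].
- Encoding equations in a tile, at the cost of extra dimensions, is the method of [GT24].
- Thin corridors make tiles connected in [GK23] and in Kim's reduction, as used in [DL26].
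- Fletcher uses the orientations of one tile to represent several [Fle10].
- Sliding along ruled surfaces occurs for the biprism [Dan95].
- Solid angles force features to match in [Tsi26].
- Conjugating a tiling by a field embedding is an idea of Laczkovich [Lac90], going back to Dehn.

### 1.4. Cited results

Theorem 1.2 is proved from scratch. Theorem 1.1 also uses these facts about Penrose's arrowed rhombi: legal tilings exist, and each contains both rhombi and has no nonzero period [dB81]. The theorems of Radin and Katz are stated in Section 6, and Brion's formula in Section 7.

### 1.5. Terminology

A *polyhedron* is a finite union of full-dimensional convex polytopes. It is *connected* if its interior is connected. Two sets *overlap* if their interiors meet. A *tiling* is a covering by sets that do not overlap. A tiling by congruent polyhedra is locally finite, by comparison of volumes. A tile is *strongly aperiodic* if it admits tilings and none of them has a symmetry of infinite order.

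The *solid angle* of a polyhedron at a point is the fraction of the sphere occupied by its tangent cone there. A polyhedron has only finitely many solid angles, and all are positive.

## 2. The solid $Q$

Fix a planar or spatial system $R_1,\dots,R_m$ in $\mathbb R^d$.

### 2.1. Spikes and pits

A *needle* in $\mathbb R^k$ is a small simplex whose base is nearly regular and whose apex lies above an interior point of the base. A needle attached to a facet of a polyhedron is a *spike*. A needle removed from beneath a facet is a *pit*.

Suppose that finitely many polyhedra are to receive spikes and pits at distinct interior points of their facets. Each spike or pit has a label. Those with the same label are prescribed isometric copies of one needle, whose shape is still to be chosen.

**Lemma 2.1 (a pit has one companion).** *Let $k\ge3$. The needles can be chosen so that the following hold.*

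1. *Their apex cones are pairwise non-congruent, and none has a nontrivial symmetry.*
2. *For some $\omega>0$, every apex cone has solid angle in $(\omega,2\omega)$. At every point other than the apex of a spike, the modified polyhedra have solid angle at least $2\omega$.*
3. *Suppose that non-overlapping copies of the modified polyhedra cover a neighbourhood of the apex of a pit in one of them. Then the pit is filled by a spike of the same label.*

*Proof.* Fix a small common height, and take regular bases of diameter $\eta$ centred below the apexes. As $\eta\to0$, the solid angle at an apex tends to $0$.

All other solid angles stay bounded below. On an edge leading to the apex of a spike, the tangent cone tends to the product of a line with a vertex cone of a regular simplex. At the base of a spike the solid angle is at least $1/2$. A pit lies in the right prism over its base, so near a pit the solid angle is at least $1/4$. Elsewhere nothing changes. This gives (2) for small $\eta$, with room to spare.

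Now perturb the bases slightly, so that all angles between pairs of edges at the apexes are distinct. Since $k\ge3$, this gives (1).

For (3), the tangent cones of the other copies fill the cone of the pit without overlap. Each has solid angle greater than $\omega$, and the total is less than $2\omega$. So there is exactly one of them. By (2) it is the apex cone of a spike. By (1) that spike has the same label and coincides with the pit. ∎

### 2.2. Start with the prototiles

We replace the colours and arrows by shapes. Let $n$ be a large odd integer. Divide each side into $n$ equal segments, or each face into $n^2$ equal parallelograms. Call the centres of these pieces *sites*. The centre of a side or face is its *central site*.

**Planar systems.** Let $\ell_\kappa$ be the length of the sides of colour $\kappa$. Choose positive integers $j_\kappa$ for which the products $j_\kappa\ell_\kappa$ are distinct. The *second site* of a side of colour $\kappa$ lies $j_\kappa$ steps from the central site, in the direction of the arrow.

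Choose $\delta>0$ so that, in each prototile, the discs of radius $\delta$ about the midpoints of the sides are disjoint and each meets only its own side. Take $n$ so large that every second site is within $\delta/2$ of its central site. Let $\varepsilon$ be less than a tenth of the least gap between any two of the numbers $0$ and $j_\kappa\ell_\kappa/n$.

On a side, let $u$ be the counterclockwise unit tangent and $\nu$ the outward unit normal. At each of the two chosen sites $q$, add the *tooth*
$$S=\operatorname{conv}\{q+\varepsilon u,\ \ q+(\varepsilon+b)u,\ \ q+\varepsilon u+\varepsilon\nu\}$$
and remove the *notch* $2q-S$. Use $b=\varepsilon/2$ at second sites. At central sites use one value of $b$, so small that the apex angle of a central tooth is less than every other interior angle of the resulting polygons.

**Spatial systems.** For each colour $\kappa$, choose a unit normal $\nu_\kappa$ to the faces of that colour and a vector $s_\kappa$ joining two adjacent sites. Choose two small tetrahedra $S_\kappa$ and $S'_\kappa$ near the origin but not containing it. Both stand on the plane $\nu_\kappa^\perp$, on the side of $\nu_\kappa$.

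On a face of colour $\kappa$ with centre $q$ and outward normal $\pm\nu_\kappa$, add the teeth $q\pm S_\kappa$ and $q+s_\kappa\pm S'_\kappa$. Remove the notches $q\mp S_\kappa$ and $q+s_\kappa\mp S'_\kappa$. We choose the $S'_\kappa$ first. The $S_\kappa$ are then needles given by Lemma 2.1, labelled by the colours.

In either case, write $D_i$ for the modified $R_i$. It is a connected polyhedron. In a legal tiling every tooth fills a notch of the neighbouring tile, so a legal tiling becomes a tiling by the $D_i$.

Place a vertex of $R_i$ at the origin, with edges $na_1,\dots,na_d$ there. Let $\Lambda_i$ be the lattice spanned by $a_1,\dots,a_d$. Define
$$G_i=\begin{cases}\{x\mapsto x+\lambda:\lambda\in\Lambda_i\}&\text{if $R_i$ is a parallelogram,}\\ \{x\mapsto\pm x+\lambda:\lambda\in\Lambda_i\}&\text{otherwise,}\end{cases}$$
$$\Delta_i=\{g\in G_i:\ g\ne1,\ gD_i\text{ overlaps }D_i\}.$$
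The set $\Delta_i$ is finite and closed under inverses.

**Lemma 2.2 (the teeth cancel).** *There is an integer $N$, independent of $i$, such that the images $gD_i$, $g\in G_i$, cover almost every point exactly $N$ times. The set $\Delta_i\Delta_i^{-1}$ generates $G_i$.*

*Proof.* The unmodified $R_i$ is a union of $N$ fundamental domains of $G_i$. Here $N=n^2$ for planar systems and $N=2n^3$ for spatial systems. So it suffices to pair each tooth with a notch in the same $G_i$-orbit.

For a triangle or a parallelepiped, every site lies in $\frac12\Lambda_i$. The point reflection in a site therefore belongs to $G_i$, and it exchanges the tooth and the notch there.

For a parallelogram, opposite sides have opposite vectors $u$ and $\nu$. So a tooth at $q$ is a translate of the notch of the same size on the opposite side, at the site $q'$ say. The translation vector $q'-q$ lies in $\Lambda_i$.

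Finally, $\Delta_i$ contains the translations by $a_j$ and by $a_j+a_l$ for $j\ne l$. It also contains a point reflection whenever $G_i$ does. Hence $\Delta_i\Delta_i^{-1}$ contains every $a_j$, and a point reflection when one is needed. ∎

### 2.3. From the prototiles to the solid

Put
$$E=(\mathbb R^d)^m,\qquad D=\prod_iD_i,\qquad G=\prod_iG_i,\qquad G^i=\prod_{j\ne i}G_j.$$
The group $G$ acts on $E$ coordinatewise. Let $\pi_i\colon E\to\mathbb R^d$ be the $i$-th projection. Give $E$ any inner product with these two properties:

- each $\pi_i$ is an isometry on the orthogonal complement of its kernel;
- $G$ acts by isometries.

The standard inner product will do; Section 5 uses a different one. By the first property, $\pi_i^{-1}(D_i)$ is isometric to $D_i\times\mathbb R^{d(m-1)}$.

Cut a convex fundamental polytope of $G_i$ into finitely many convex cells $c_i$, so that each image $gc_i$ either lies in $D_i$ or does not overlap it. By Lemma 2.2, the set
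$$A_i(c_i)=\{g\in G_i:gc_i\subset D_i\}$$
has exactly $N$ elements.

For a product cell $c=\prod_i c_i$, put $A(c)=\prod_i A_i(c_i)$. The sets $\gamma c$, with $c$ a product cell and $\gamma\in A(c)$, tile $D$. A *transversal* of $c$ is a subset $\mu\subset A(c)$ that projects bijectively onto every $A_i(c_i)$. Every element of $A(c)$ lies in a transversal. Any two elements that differ in every coordinate lie in a common transversal.

We shall divide each product cell $c$ into polyhedra $c_\mu$, one for each transversal, and set
$$Q=\bigcup_c\ \bigcup_\mu\ \bigcup_{\gamma\in\mu}\gamma c_\mu.\tag{1}$$
The division is made in four steps.

**Step 1: joints.** Suppose that $\gamma c$ and $\gamma'c'$ lie in $D$ and share a patch of codimension one. For each pair of transversals $\mu\ni\gamma$ and $\mu'\ni\gamma'$, choose a point $p$ in the relative interior of the patch. Reserve a small neighbourhood of $\gamma^{-1}p$ in $c$ for $c_\mu$. Reserve a small neighbourhood of $\gamma'^{-1}p$ in $c'$ for $c'_{\mu'}$.

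A nontrivial element of $G$ fixes a set of codimension at least two. So the points $p$ can be chosen with trivial stabilizers and in distinct $G$-orbits. The reservations then do not conflict.

**Step 2: locks.** A *label* is a triple $(i,g,h)$ with $g\in\Delta_i$ and $h\in\prod_{j\ne i}\Delta_j$. We view $g$ and $h$ as commuting elements of $G$.

By the definition of the $\Delta_j$, there are a product cell $c$ and an element $\gamma$ such that both $\gamma$ and $gh\gamma$ lie in $A(c)$. These two differ in every coordinate, so some transversal $\mu$ contains both. Exchanging their $i$-th coordinates gives another transversal,
$$\mu'=\bigl(\mu\setminus\{\gamma,gh\gamma\}\bigr)\cup\{g\gamma,h\gamma\}.$$
Choose a small cube in the interior of $c$, away from all other reservations. Reserve one half of it for $c_\mu$ and the other half for $c_{\mu'}$. Do this once for each label.

**Step 3: corridors.** In each product cell $c$, single out one transversal $\mu_0$. For every other $\mu$, join the regions reserved for $c_\mu$ by a polygonal tree in the interior of $c$. Since $\dim c\ge4$, the trees can avoid one another and all other reservations. Thicken them slightly to obtain the sets $c_\mu$, and give the rest of $c$ to $c_{\mu_0}$. Thin trees and small reservations do not disconnect $c$, so every $c_\mu$ is a connected polyhedron.

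**Step 4: needles.** In the cube belonging to the label $(i,g,h)$, take a needle $s$ in the $\mu$-half, with its base on the dividing hyperplane. Transfer $s$ from $c_\mu$ to $c_{\mu'}$. Put $k=\gamma s$. In (1), the effect of the transfer is to give $Q$
$$\text{pits at }k\text{ and }ghk,\qquad\text{spikes at }gk\text{ and }hk.\tag{2}$$
Nothing else changes, because $\mu$ and $\mu'$ agree in their other elements. Choose the needles by Lemma 2.1.

This completes the definition of $Q$.

**Lemma 2.3.** *The polyhedron $Q$ is connected and has no nontrivial self-isometry.*

*Proof.* Each piece $\gamma c_\mu$ in (1) is connected. If $\gamma c$ and $\gamma'c'$ share a patch of codimension one, Step 1 joins every piece in the first to every piece in the second across such a patch. Every cell of $D$ contains a piece, and $D$ is connected and has more than one cell. So $Q$ is connected.

By Lemma 2.1, a self-isometry sends the spike $gk$ to $gk$ or to $hk$, and it is determined by that choice. It is therefore $1$ or $hg^{-1}$. This holds for every label, and $hg^{-1}$ is not the same for all labels. ∎

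### 2.4. Existence

**Lemma 2.4.** *For each $i$, the copies $\alpha Q$, $\alpha\in G^i$, tile $\pi_i^{-1}(D_i)$.*

*Proof.* Almost every point of $E$ can be written uniquely as $\gamma p$, with $\gamma\in G$ and $p$ interior to some $c_\mu$. This point lies in $\alpha Q$ exactly when $\alpha^{-1}\gamma\in\mu$.

So the number of $\alpha\in G^i$ covering it is the number of elements of $\mu$ whose $i$-th coordinate is $\gamma_i$. That number is $1$ if $\gamma_i\in A_i(c_i)$ and $0$ otherwise. The condition $\gamma_i\in A_i(c_i)$ says exactly that $\pi_i(\gamma p)\in D_i$. ∎

A *column of type $i$* is an isometric image of the family $G^iQ$. We use the same word for its union. Its *fibre* is the direction of the image of $\ker\pi_i$, and its *cross-section* is a copy of $D_i$. Columns are *parallel* if they have the same fibre.

Given a legal tiling of $\mathbb R^d$, add the teeth and multiply by $\mathbb R^{d(m-1)}$. Fill each resulting prism with a column of the appropriate type. This is a tiling by $Q$, so every legal tiling occurs.

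## 3. Pits force columns

**Proposition 3.1.** *Every tiling $\mathcal T$ by isometric copies of $Q$ splits uniquely into columns.*

*Proof.* Move any chosen tile to $Q$ by an isometry. Define $f\colon G\to\{0,1\}$ by setting $f(\alpha)=1$ when $\alpha Q\in\mathcal T$. Then $f(1)=1$.

Fix a label $(i,g,h)$ and an element $\alpha\in G$. By (2), both $\alpha Q$ and $\alpha g^{-1}h^{-1}Q$ have a pit at $\alpha k$. These two copies overlap, and they are distinct by Lemma 2.3. So at most one of them is in $\mathcal T$.

If one is, Lemma 2.1 says that its pit is filled by a spike of the same label on some tile $\varphi Q$. The needle has no symmetry, so $\varphi g=\alpha$ or $\varphi h=\alpha$. Hence
$$f(\alpha)+f(\alpha g^{-1}h^{-1})\le f(\alpha g^{-1})+f(\alpha h^{-1}).$$
The sets $\Delta_j$ are closed under inverses, so we may drop the inverse signs. Replacing $(\alpha,g)$ by $(\alpha g,g^{-1})$ then reverses the inequality. Therefore
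$$f(\alpha)+f(\alpha gh)=f(\alpha g)+f(\alpha h).\tag{3}$$

For fixed $g$, equation (3) says that the function $\alpha\mapsto f(\alpha g)-f(\alpha)$ is invariant under right multiplication by $h$. By Lemma 2.2, the set $\prod_{j\ne i}\Delta_j$ generates $G^i$: take quotients of elements that differ in one coordinate. So (3) holds for all $h\in G^i$. In the same way it holds for all $g\in G_i$. Induction on the number of factors now gives
$$f(\gamma_1\cdots\gamma_m)=1+\sum_{j=1}^m\bigl(f(\gamma_j)-1\bigr)\qquad(\gamma_j\in G_j).\tag{4}$$

If $f$ had a zero in each of two different factors, (4) would give it the value $-1$. So there is an $i$ such that $f=1$ on $G_j$ for every $j\ne i$. By (4), $f=1$ on $G^i$. The chosen tile therefore lies in a column contained in $\mathcal T$.

By Lemma 2.3, the only columns containing the tile $Q$ are $G^1Q,\dots,G^mQ$. Suppose that $G^iQ$ and $G^jQ$ both lie in $\mathcal T$, with $i\ne j$. Take $g\in\Delta_i\subset G^j$. Since $\pi_i(Q)=D_i$, the tile $gQ$ overlaps $\pi_i^{-1}(D_i)$. That region is already filled by $G^iQ$, and $gQ$ is not a member of this family. This is a contradiction, so each tile lies in exactly one column. ∎

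## 4. Every tiling lies over a legal tiling

**Proposition 4.1.** *In any tiling by $Q$, all columns are parallel. After one ambient isometry, their cross-sections form a legal tiling with teeth added.*

*Proof.* Normalize one column to be $D_i\times F$, where $F$ is its fibre. Fix a side or face of $R_i$, and let $a$ be the apex of its central notch. Let $C$ be the cone of the notch at $a$.

Consider any other column through the point $(a,0)$. Its tangent cone there contains its own fibre and lies in $C\times F$. Since $C$ contains no line, that fibre is $F$. So the columns through $(a,0)$ are all parallel, and their cross-sections cover a neighbourhood of $a$ in $F^\perp=\mathbb R^d$.

We claim that one of these cross-sections is a legal neighbour of $D_i$ across the whole side or face.

*Planar case.* The angle of $C$ is the smallest interior angle of any $D_j$, and it occurs only at the apexes of central teeth. So $C$ is filled by a single central tooth.

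That tooth has a short side, of length $\varepsilon$, and a longer side. Suppose its short side lay along the long wall of the notch. At the foot of the short side, the neighbour has interior angle $3\pi/2$. That point would be interior to the wall, where $D_i$ has angle $\pi$, and the two would overlap.

Hence the tooth coincides with the notch. So the neighbour is placed by an orientation-preserving motion, and its side is collinear with ours and has the same midpoint.

Our second tooth now lies in the neighbour's half-disc of radius $\delta$. To avoid an overlap it must lie in one of the neighbour's notches. By the choice of $\varepsilon$, the two second sites coincide. Their distance from the midpoint determines the colour, and their direction from it determines the arrow. The two sides therefore coincide and match.

*Spatial case.* By Lemma 2.1, the notch is filled by a central tooth of the same colour $\kappa$. The neighbour is therefore placed by a map with linear part $\pm I$, and the two faces have the same centre $q$.

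If the linear part were $-I$, the neighbour's second site would be $q-s_\kappa$. Our tooth at $q+s_\kappa$ would then overlap the neighbour. So the neighbour is placed by a translation, and the faces coincide and match. This proves the claim.

Apply the claim repeatedly, and let $U\subset\mathbb R^d$ be the union of all cross-sections reached. The set $U$ is closed, by local finiteness. Every side or face of a member is shared with another member. So the boundary of $U$ lies in a locally finite union of polytopes of codimension two. Such a set cannot separate $\mathbb R^d$, and hence $U=\mathbb R^d$. There is no room for any other column. Returning each tooth to the tile whose notch it fills gives a legal tiling. ∎

Theorem 1.2 follows from Lemma 2.3, Section 2.4, and Propositions 3.1 and 4.1.

## 5. Five-fold order and strong aperiodicity

*Proof of Theorem 1.1.* Take the planar system consisting of Penrose's two rhombi, with single and double arrows as the two colours. Both arrowed rhombi are mirror-symmetric, so the legal tilings are exactly the Penrose tilings. Both prototiles are parallelograms, so $G=\Lambda_1\times\Lambda_2$ consists of translations. It acts by isometries for every inner product.

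Identify $E$ with standard $\mathbb R^4$ by
$$\pi_1(p)=(p_1,p_2),\qquad\pi_2(p)=\Bigl(\frac{p_1+p_3}{\sqrt2},\,p_4\Bigr).$$
Each map has orthonormal rows, as Section 2.3 requires. Put $q(v)=2v_1^2+v_2^2$. The vector of $E$ with coordinates $(a,0)$ has squared length $q(a)$. The vector with coordinates $(0,b)$ has squared length $q(b)$.

Before carrying out the construction, rotate the thin rhombus in its plane through an angle $t$. For each nonzero $b\in\Lambda_2$, the number $q(b)$ is a nonconstant trigonometric polynomial in $t$. So for all but countably many $t$,
$$q(a)\ne q(b)\qquad\text{for all }a\in\Lambda_1,\ b\in\Lambda_2\setminus\{0\}.\tag{5}$$
Fix such a $t$. Sections 2–4 give clauses (1) and (2).

Let $\mathcal T$ be a tiling by $Q$, with common fibre $F$. Since the splitting into columns is unique, a symmetry of $\mathcal T$ permutes the columns of each type. It therefore induces a symmetry of the toothed Penrose tiling of $F^\perp$.

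All the teeth have the same handedness, so the induced map preserves orientation. It permutes the directions of the rhombus sides, so its rotation angle is a multiple of $36^\circ$. A Penrose tiling has no nonzero period, so the angle determines the induced map. There are thus at most $10$ induced maps.

It remains to show that a symmetry $s$ inducing the identity is trivial. Such an $s$ preserves every column. On a column $\varphi G^iQ$, Lemma 2.3 gives $s=\varphi\alpha\varphi^{-1}$ for some $\alpha\in G^i$. So $s$ is a translation.

Columns of both types occur. The squared length of $s$ is therefore $q(b)$ for some $b\in\Lambda_2$, and also $q(a)$ for some $a\in\Lambda_1$. By (5), $s=1$. ∎

## 6. The pinwheel and icosahedral corollaries

Radin constructed a finite set of polygons, obtained by marking the pinwheel triangle, that tiles the plane and forces infinitely many orientations in every tiling [Rad94]. In the marked pinwheel tiling, a tile and its neighbours form only finitely many configurations up to isometry.

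**Corollary 6.1.** *In some dimension there is a connected polyhedron that tiles, and all of whose tilings consist of parallel columns over a subdivided tiling by Radin's polygons. In every one of its tilings the tile appears in infinitely many orientations.*

*Proof.* Take a marked pinwheel tiling. Cut the tile boundaries at all vertices of the tiling, and bisect each resulting segment. Colour each half by its length, and direct it away from the point of bisection. Up to orientation-preserving motions, this gives finitely many polygons with coloured, arrowed boundaries.

Triangulate each polygon by diagonals, using all its boundary vertices. Give each diagonal an arrow and a colour of its own. The triangles form a planar system, and it has a legal tiling.

In any legal tiling, the colours of the diagonals force the triangles to reassemble into the original polygons. Apply Theorem 1.2. ∎

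Katz gave a finite set of decorated golden rhombohedra whose matching face-to-face tilings by translates exist and are all icosahedral Ammann–Kramer tilings [Kat88]. Take as the colour of a face the translation class of the decorated face. This is a spatial system, so Theorem 1.2 gives the following.

**Corollary 6.2.** *In some dimension there is a connected polyhedron that tiles, and all of whose tilings consist of parallel columns over an icosahedral Ammann–Kramer tiling.*

## 7. What survives in three dimensions

We use two standard facts; see [Bar08].

- There is a valuation $\theta$ from polyhedral cones in $\mathbb R^d$ to rational functions of $\xi$. For a cone $C$ containing no line, $\theta(C)(\xi)=\int_Ce^{\langle\xi,x\rangle}dx$ wherever the integral converges. The valuation vanishes on convex cones that contain a line or have lower dimension. This is due to Lawrence and to Khovanskii and Pukhlikov.
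- Write $\theta_p(P)$ for the value of $\theta$ on the tangent cone of a polyhedron $P$ at $p$. Brion's formula states that $\int_Pe^{\langle\xi,x\rangle}dx=\sum_p\theta_p(P)(\xi)\,e^{\langle\xi,p\rangle}$.

Each $\theta_p(P)$ is homogeneous of degree $-d$. Expanding Brion's formula at $\xi=0$ therefore gives
$$\sum_p\theta_p(P)(\xi)\,\langle\xi,p\rangle^l=\begin{cases}0&(0\le l<d),\\ d!\operatorname{vol}P&(l=d).\end{cases}\tag{6}$$

*Proof of Theorem 1.3.* The idea is to conjugate (6) by $\sigma$ and then sum over the tiling with bounded weights.

**Conjugating one tile.** Cut $P$ into convex pieces along its facet hyperplanes. The value of $\theta$ on each vertex cone of a piece lies in $K(\xi)$. Let $t_1,\dots,t_s$ be a $K$-basis of the span of the coordinates of all vertices of the pieces. Each vertex is then a linear function $p(t)$ with coefficients in $K^d$.

An incidence between a vertex and a facet is a $K$-linear relation, so it holds for all values of $t$. Strict inequalities persist for nearby values. Each piece therefore keeps its vertex cones when $t$ varies slightly. Summing (6) over the pieces, we see that it is a polynomial identity in $t$. The volume in it is a nonzero form $V(t)$ with coefficients in $K$.

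Apply $\sigma$ to the coefficients, and choose real $t^*$ with $V^*:=V^\sigma(t^*)\ne0$. Extend $t_j\mapsto t_j^*$ to an additive map $\psi\colon\mathbb R\to\mathbb R$ with $\psi(ax)=\sigma(a)\psi(x)$ for $a\in K$. Apply $\psi$ to vectors coordinatewise. Then
$$\sum_p\theta_p^\sigma(P)(\xi)\,\langle\xi,\psi p\rangle^l=\begin{cases}0&(0\le l<d),\\ d!\,V^*&(l=d).\end{cases}\tag{7}$$
Replacing $\xi$ by $\sigma(g)^{\mathsf T}\xi$ shows that (7) holds for each $gP$, with the same $V^*$.

**Summing over the tiling.** Only finitely many rational functions occur, so we can fix a real $\xi$ at which all are defined. For a tile $T=gP+x$, put $s_T=\langle\xi,\psi x\rangle$. By (7) and Taylor's formula, for real $|\lambda|\le1$,
$$\sum_p\theta_p^\sigma(T)(\xi)\,e^{i\lambda\langle\xi,\psi p\rangle}=(i\lambda)^d\,e^{i\lambda s_T}\bigl(V^*+O(\lambda)\bigr),\tag{8}$$
uniformly in $T$.

Sum (8) over the $N_\rho$ tiles that meet the ball of radius $\rho$ about the origin. Here $N_\rho$ has order $\rho^d$. At a point $p$ of the ball, the tangent cones of these tiles fill $\mathbb R^d$. Hence $\sum_T\theta_p(T)=0$, and the same holds after applying $\sigma$.

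Only $O(\rho^{d-1})$ terms remain on the left. Each is bounded, however large $\psi p$ may be. So there is a constant $C$ such that, for $0<|\lambda|\le1$,
$$\limsup_{\rho\to\infty}\Bigl|\frac1{N_\rho}\sum_Te^{i\lambda s_T}\Bigr|\le C|\lambda|.$$

Average over $\lambda\in[-\epsilon,\epsilon]$ with the probability density $(1-|\lambda|/\epsilon)/\epsilon$. Its Fourier transform is $\Phi(\epsilon s)$, where $\Phi(s)=\bigl(\sin(s/2)/(s/2)\bigr)^2\ge0$. The averages above are bounded by $1$, so Fatou's lemma gives
$$\limsup_{\rho\to\infty}\frac1{N_\rho}\sum_T\Phi(\epsilon s_T)\le C\epsilon.$$

The map $\psi$ is bounded on $M$, because $\psi(x_0+cv)=\psi x_0+\psi(c)\,\sigma v$. So $s_T$ is bounded on the tiles that have a vertex in $M$. For small $\epsilon$, all these tiles satisfy $\Phi(\epsilon s_T)\ge1/2$. Their upper density is then at most $2C\epsilon$, and $\epsilon$ is arbitrary. ∎

Theorem 1.3 does not exclude five-fold order about a single axis, because the conjugate coordinate along that axis need not be bounded. Such order does occur, although the following tile does not force it.

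**Proposition 7.1.** *There is a convex triangular prism that admits a tiling of $\mathbb R^3$ by parallel columns over any given Penrose tiling.*

*Proof.* Let $\tau$ be the golden ratio. Let $\Gamma$ be the triangle with vertices $(0,0)$, $(\tau,0)$ and $(\tau/2,\sin36^\circ)$, which is half of a thick unit rhombus. Put
$$P=\{(x,y,z):\ (y,z)\in\Gamma,\ \ 0\le x-z\cot36^\circ\le1\}.$$
The translates of $P$ by multiples of $(1,0,0)$ fill the prism over $\Gamma$. Two such prisms form the prism over the thick rhombus.

Now reflect $P$ in the centre of the face over a short side of $\Gamma$. The two copies form a parallelepiped. Its translates by multiples of $(0,\tau,0)$ fill the prism over
$$\{(x,z):\ 0\le z\le\sin36^\circ,\ \ 0\le x-z\cot36^\circ\le1\},$$
which is the thin unit rhombus. ∎

## 8. Remarks and open problems

1. *Three dimensions.* Can one solid in $\mathbb R^3$ force a Penrose cross-section by shape alone? Proposition 7.1 supplies the two columns. But its thin column is invariant under a point reflection, so teeth cut into the prism give a centrally symmetric thin rhombus, and Penrose's arrows are not centrally symmetric.

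2. *Topology and simplicity.* Can $Q$ be a topological ball? Our corridors use every transversal, which is certainly wasteful. How few facets suffice?

3. *The number of extra dimensions.* Theorem 1.2 uses $d$ dimensions for each prototile. Does one fixed dimension suffice for all planar systems? What is the least dimension in which a single tile can force an icosahedral cross-section?

4. *The hypotheses of Theorem 1.3.* Does the conclusion hold when the conjugate embedding of $K$ is complex, or when the tile appears in infinitely many orientations?

5. *Convexity.* Spikes and pits are essential here. Is there a convex monotile, in any dimension, that forces the Penrose tiling? Tsiokos's question about a convex strongly aperiodic monotile in $\mathbb R^3$ [Tsi26] is not touched by this construction.
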